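# Greybody factor of scalar fields from charged black strings at all energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the greybody factor of a massless, neutral scalar field, kinetically coupled to the Einstein tensor, on a charged anti-de Sitter black string. Only a low-energy approximation was available before. Matching a near horizon wave to a far region wave, and keeping all reflections, gives an exact series. It converges factorially, with a bound on the relative error that is uniform in the frequency, the mode and the charge, including the extremal case. At low energy it reduces to an elementary formula, which for non-negative coupling is also an upper bound at every energy. At high energy all modes follow one function that depends on neither the charge nor the coupling. Both limits come with uniform error estimates. Finally, comparison with the uncoupled field shows that a positive coupling raises the absorption probability at low energy and lowers it at high energy.

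## 1 Introduction

Quantum fields make a black hole radiate at a temperature $T$ fixed by its surface gravity [1]. The geometry outside the horizon acts as a barrier and returns part of this radiation to the hole. The mean number of bosons that get through in a mode of frequency $\omega$ is

$$
\langle n(\omega)\rangle=\frac{\gamma(\omega)}{e^{\omega/T}-1}. \tag{1.1}
$$

The greybody factor $\gamma$ is also the probability that a wave sent in from far away is absorbed. It is usually estimated at low energy, by solving the wave equation in two regions and matching the solutions [2].

In anti-de Sitter (AdS) space one must first specify the incoming wave. The standard definition, through Hankel functions, is due to Harmark, Natário and Schiappa [3] and is reviewed in [4]. Rocha [5] applied it to a minimally coupled field on the neutral five-dimensional black brane, analytically in the low- and high-frequency limits and numerically in between. Exact expressions are known for five-dimensional backgrounds on which the radial equation is of Heun type [6, 7].

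A kinetic coupling to the Einstein tensor changes the barrier while keeping the field equation of second order. Chen and Jing [8] studied its effect on absorption by the Reissner–Nordström black hole. Ahmed and Saifullah [9] treated the charged black string. They gave a low-energy formula and inferred from its graphs that the coupling enhances absorption. Their far region solution consists of Bessel functions of an argument proportional to $\omega r$, which suits flat rather than AdS asymptotics. They also use the spherical eigenvalues $l(l+1)$ and leave the cosmological term out of the Einstein tensor. Later work has considered black strings in massive gravity [10], but we know of no controlled solution of the problem posed in [9]. Its radial equation generically has nine finite singular points, so the Heun methods do not apply.

Here we solve this problem with the AdS asymptotics and the full Einstein tensor. The results are as follows.

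1. The greybody factor is given exactly by the series (3.13). The bound (3.15) on its relative truncation error is uniform over all frequencies, modes and charges. The size of $\gamma$ is fixed everywhere, within a constant factor, by (3.16).
2. The low-energy formula (4.1) holds for all modes, without the condition $\omega\ll T$ used in [3, 5]. It replaces the formula of [9], and it gives the upper bound (4.3) at all energies.
3. At high energy $\gamma$ is a universal function of $(\omega^2-k^2)/(4M\alpha^3\omega^2)^{2/5}$, with relative error $O(\omega^{-2/5})$ uniformly in the momentum $k$. This is (4.9).
4. The enhancement by the coupling holds at low energy, but it is reversed at high energy in every fixed mode.

The expansion in multiple reflections goes back to Bremmer and Atkinson [11, 12]. Free trial functions were used to bound transmission probabilities by Visser and Boonserm [13, 14], and ordered exponentials were used to compute greybody factors in [15]. The new ingredient is a trial function whose total error stays bounded at the AdS boundary, at the threshold $\omega=k$, at large momentum and at zero temperature. Reduced equations near the light cone have been used for holographic correlators, for example in [16]. David and Schwarze [17] found by the WKB method the anomalous power law at $\omega=k$, which here is $\omega^{6/5}$. Result 3 covers the whole range $0\le k<\omega$ with a proved error.

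Section 2 sets up the radial equation and defines $\gamma$. Section 3 constructs and matches the two solutions. Section 4 treats low and high energies, Section 5 compares the coupled and uncoupled fields, and Section 6 concludes.

## 2 Wave equation on the charged black string

The scalar field obeys

$$
\partial_a\left[\sqrt{-g}\,(g^{ab}+\eta G^{ab})\,\partial_b\Psi\right]=0, \tag{2.1}
$$

where $G^{ab}$ is the Einstein tensor and $\eta$ is the coupling constant. The background is [18]

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\theta^2+\alpha^2r^2dz^2,\qquad f=\alpha^2r^2-\frac{4M}{\alpha r}+\frac{4Q^2}{\alpha^2r^2}, \tag{2.2}
$$

with $\alpha^2=-\Lambda/3$. Its Einstein tensor has components

$$
G^t{}_t=G^r{}_r=3\alpha^2-\frac{4Q^2}{\alpha^2r^4},\qquad G^\theta{}_\theta=G^z{}_z=3\alpha^2+\frac{4Q^2}{\alpha^2r^4}.
$$

Let $r_+$ be the outer horizon and put

$$
u=\frac{r_+}{r},\qquad q=\frac{4Q^2}{\alpha^4r_+^4},\qquad \mu=\frac{4M}{\alpha^3r_+^3}=1+q .
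$$

Then $f=\alpha^2r^2h$, where

$$
h=1-\mu u^3+qu^4=(1-u)\left[(1-u)(1+2u+3u^2)+(3-q)u^3\right]. \tag{2.3}
$$

The temperature is $T=\alpha^2r_+(3-q)/4\pi$. Thus $0\le q\le3$, and $q=3$ is the extremal string.

The tensor $g^{ab}+\eta G^{ab}$ equals $g^{ab}$ times $(1+3\eta\alpha^2)A$ in the $(t,r)$ block, and $g^{ab}$ times $(1+3\eta\alpha^2)B$ in the $(\theta,z)$ block, with

$$
A=1+\xi u^4,\qquad B=1-\xi u^4,\qquad \xi=-\frac{q\,\eta\alpha^2}{1+3\eta\alpha^2}. \tag{2.4}
$$

We allow every coupling for which both factors are positive on $0\le u<1$, so that no kinetic or gradient term has the wrong sign. This means $1+3\eta\alpha^2>0$ and $1+(3+q)\eta\alpha^2\ge0$. These conditions hold for all charges when $\eta\alpha^2\ge-1/6$. They imply

$$
-\frac q3\le\xi\le1,\qquad 1+\xi\ge\delta:=\min\left\{1,\frac1{1+3\eta\alpha^2}\right\}. \tag{2.5}
$$

The tensor printed in [9] leads to the same $A$ and $B$ with $\xi=\eta q$. Our formulas in terms of $\xi$ therefore cover that equation too, for $0\le\eta q\le1$.

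We write $a\lesssim b$ or $a=O(b)$ for $|a|\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. **Except in Section 4.4, the constant $C$ depends only on $\delta$.** In particular it is independent of the frequency, the mode, the mass and the charge.

Take $\Psi=e^{-i\omega t+im\theta+ik_zz}R(u)$ and define

$$
k^2=\alpha^2m^2+k_z^2,\qquad w=\frac{\omega}{\alpha^2r_+},\qquad \kappa=\frac{k}{\alpha^2r_+},\qquad p=\sqrt{w^2-\kappa^2}.
$$

Travelling waves exist at large $r$ only for $\omega>k$, which we assume. With a prime denoting $d/du$, equation (2.1) becomes

$$
(PR')'+UR=0,\qquad P=\frac{Ah}{u^2},\qquad U=\frac{Aw^2}{hu^2}-\frac{B\kappa^2}{u^2}. \tag{2.6}
$$

We shall use the local wave number $K$ and the function $N=\sqrt{PU}$:

$$
K^2=w^2-\frac{hB}{A}\kappa^2=p^2+\kappa^2u^3S,\qquad S=\frac{(\mu-qu)B+2\xi u}{A},\qquad N=\frac{AK}{u^2}. \tag{2.7}
$$

For $\xi\ge0$ the numerator of $S$ is at least $1$, because $\mu-qu\ge1$. For $\xi<0$ we have $q\ge3|\xi|$, so the numerator is at least

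$$
1+3|\xi|(1-u)+|\xi|u^4-2|\xi|u=1+\xi+|\xi|(1-u)(4-u-u^2-u^3)\ge\delta .
$$

Hence $S\asymp1$, and

$$
K^2\asymp p^2+w^2u^3,\qquad N\asymp \frac{K}{u^2},\qquad |(u\partial_u)^j\ln N|\lesssim1\quad(j=1,2). \tag{2.8}
$$

**The horizon.** In the tortoise coordinate $x=\int_0^u du/h$, the function $\psi=\sqrt A\,R/u$ obeys $\psi_{xx}+(w^2-V)\psi=0$, with $V/h$ smooth at $u=1$. So $V\,dx$ is integrable at the horizon, even for $q=3$. There is therefore a unique ingoing solution, with $R\simeq e^{iwx}$ and $R_x\simeq iwe^{iwx}$. Its conserved flux is

$$
\operatorname{Im}(\bar R\,PR')=(1+\xi)w>0. \tag{2.9}
$$

**The boundary.** At $u=0$ we have $P=u^{-2}(1+O(u^3))$ and $U=p^2/u^2$ plus terms that vanish there. The Frobenius exponents are $0$ and $3$, and no logarithm occurs. The flux would vanish if $R(0)=0$, so we can write

$$
R=R(0)\left(1+\tfrac12p^2u^2+\tfrac13\mathcal G u^3+\cdots\right),\qquad |R(0)|^2\operatorname{Im}\mathcal G=(1+\xi)w. \tag{2.10}
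$$

In empty AdS the incoming Hankel wave is

$$
(1-ipu)e^{ipu}=1+\tfrac12p^2u^2+\tfrac i3p^3u^3+\cdots,
$$

and the outgoing wave is its conjugate. Following [3, 5], we decompose (2.10) into these two waves. Their amplitudes are proportional to $ip^3+\mathcal G$ and $ip^3-\mathcal G$, which gives

$$
\gamma=1-\left|\frac{\mathcal G-ip^3}{\mathcal G+ip^3}\right|^2=\frac{4p^3\operatorname{Im}\mathcal G}{|\mathcal G+ip^3|^2}. \tag{2.11}
$$

## 3 Computation of the greybody factor

By (2.9), $R$ has no zeros and $Y=PR'/R$ has positive imaginary part. It satisfies

$$
Y'+\frac{Y^2}{P}+U=0,\qquad Y(1)=i(1+\xi)w,\qquad \lim_{u\to0}\left(Y-\frac{p^2}{u}\right)=\mathcal G. \tag{3.1}
$$

We construct an elementary approximation $Z$ to $Y$ and measure its error by

$$
\mathcal E=Z'+\frac{Z^2}{P}+U,\qquad \varepsilon=\frac{\mathcal E}{2i\operatorname{Im}Z},\qquad L=\int_0^1|\varepsilon|\,du. \tag{3.2}
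$$

The near horizon and far regions meet at

$$
u_0=\frac1{1+\zeta},\qquad \zeta=\begin{cases}w^2,& w\le1,\\ \max\{p,\,w^{2/5}\},& w\ge1.\end{cases} \tag{3.3}
$$

### 3.1 Solution near the horizon

For $u_0\le u\le1$ we take the ingoing WKB wave, whose amplitude is $\rho=N^{-1/2}$. Using $PU=N^2$ we find

$$
Z=iN-\frac{PN'}{2N},\qquad \mathcal E=\frac{(P\rho')'}{\rho},\qquad Z(1)=i(1+\xi)w. \tag{3.4}
$$

From (2.8), $|\mathcal E|\lesssim u^{-4}$ and $|\varepsilon|\lesssim1/(u^2K)$.

If $w\le1$, then $u_0\ge1/2$, $1-u_0\asymp w^2$, and $K\asymp w$ in this region. Therefore

$$
\int_{u_0}^1|\varepsilon|\,du\lesssim w,\qquad Z(u_0)=i(1+\xi)w+O\big(h(u_0)+w(1-u_0)\big),\qquad \operatorname{Im}Z(u_0)\asymp w. \tag{3.5}
$$

If $w\ge1$, then $u_0\asymp1/\zeta$. Also $p\le\zeta$ and $w^2\le\zeta^5$, with equality in at least one of the two. So $K(u_0)\asymp\zeta$, and $K\gtrsim\zeta$ for $u\ge u_0$. Therefore

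$$
\int_{u_0}^1|\varepsilon|\,du\lesssim\frac1{u_0\zeta}\lesssim1,\qquad |Z(u_0)|\asymp\operatorname{Im}Z(u_0)\asymp\zeta^3. \tag{3.6}
$$

### 3.2 Solution in the far region

For $0<u\le u_0$ we keep the boundary behaviour in (3.1) and fix the constant by continuity:

$$
Z=\frac{p^2}{u}+Z_0,\qquad Z_0=\left[iN-\frac{PN'}{2N}-\frac{p^2}{u}\right]_{u=u_0}. \tag{3.7}
$$

Here $\operatorname{Im}Z=N(u_0)$ is constant. The terms in $u^{-2}$ cancel from the error, leaving

$$
h\,\mathcal E=\frac{(uZ)^2}{A}+w^2u\,[\mu+(\xi-q)u]+\kappa^2\xi u^2h. \tag{3.8}
$$

Suppose first that $w\ge1$. Then $u\le1/2$, $h\asymp1$, $|uZ|\lesssim\zeta^2$ and $w^2u\lesssim\zeta^4$. Hence $|\mathcal E|\lesssim\zeta^4$ and $|\varepsilon|\lesssim\zeta$. The far region contributes $O(1)$ to $L$.

Suppose next that $w\le1$. Equations (3.5) and (3.7) give

$$
uZ=i(1+\xi)wu+O\big(h(u_0)+w(1-u)\big).
$$

Since $h\lesssim1-u$, and in particular $h(u_0)\lesssim w^2$, equation (3.8) becomes

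$$
h\,\mathcal E=w^2\left\{u[\mu+(\xi-q)u]-\frac{(1+\xi)^2u^2}{A}\right\}+O\big(w\,h(u_0)+w^2(1-u)\big).
$$

The expression in braces vanishes at $u=1$, so it is $O(1-u)$. By (2.3), $h\asymp(1-u)[(1-u)+(3-q)]$. It follows that $h\gtrsim(1-u)^2$ and $h(u_0)/h(u)\lesssim(1-u_0)/(1-u)$. Thus

$$
|\varepsilon|\lesssim\frac{h(u_0)+w(1-u)}{h}\lesssim\frac{w}{1-u},
$$

and the far region contributes $O(w\ln(1+w^{-2}))$ to $L$.

Adding the two regions, we have

$$
\begin{aligned}
w\le1:&\qquad L\lesssim w\ln(e/w),\qquad Z_0=i(1+\xi)w+O(w^2),\qquad \operatorname{Im}Z_0\asymp w,\\
w\ge1:&\qquad L\lesssim1,\qquad |Z_0|\asymp\operatorname{Im}Z_0\asymp\zeta^3 .
\end{aligned} \tag{3.9}
$$

### 3.3 Matching to all orders

The derivation of (3.10)–(3.15) uses only the following properties of $Z$:

- it is continuous and piecewise smooth on $(0,1]$, with $\operatorname{Im}Z>0$;
- $Z(1)=Y(1)$;
- $Z-p^2/u$ has a limit $Z_0$ at $u=0$, with $\operatorname{Im}Z_0>0$;
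- $L$ is finite.

Define the local reflection amplitude $b=(Y-Z)/(Y-\bar Z)$. Then $|b|<1$ and $b(1)=0$. Equations (3.1) and (3.2) give $(Y-Z)'=-(Y^2-Z^2)/P-\mathcal E$, and the same equation with $\bar Z$ and $\bar{\mathcal E}$. Using $1-b=2i\operatorname{Im}Z/(Y-\bar Z)$, we obtain

$$
b'=-i\varphi\,b-\varepsilon+\bar\varepsilon\,b^2,\qquad \varphi=\frac{2\operatorname{Im}Z}{P}+\frac{\operatorname{Re}\mathcal E}{\operatorname{Im}Z}. \tag{3.10}
$$

The function $\varphi$ is real. Put $\Theta=\int_0^u\varphi\,du$ and $\chi=\varepsilon e^{i\Theta}$. Then $\beta=be^{i\Theta}$ obeys $\beta'=-\chi+\bar\chi\beta^2$. In particular $|b(u)|\le2\int_u^1|\varepsilon|\,du$.

Now define the iterated integrals

$$
I_0=1,\qquad I_{2j+1}(u)=\int_u^1\chi I_{2j}\,du,\qquad I_{2j+2}(u)=\int_u^1\bar\chi I_{2j+1}\,du. \tag{3.11}
$$

The integration variables are ordered, so $|I_n|\le L^n/n!$. The sums $X_+=\sum_jI_{2j}$ and $X_-=\sum_jI_{2j+1}$ therefore converge uniformly. They satisfy $X_-'=-\chi X_+$ and $X_+'=-\bar\chi X_-$, so $|X_+|^2-|X_-|^2$ is constant and equal to $1$. Consequently

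$$
|X_+|+|X_-|\le e^{L},\qquad |X_+|-|X_-|\ge e^{-L}.
$$

The ratio $X_-/X_+$ solves the same equation as $\beta$. The difference of the two obeys a homogeneous linear equation with integrable coefficient $\bar\chi(\beta+X_-/X_+)$, and it vanishes at $u=1$. Hence $\beta=X_-/X_+$.

From here on $I_n$ and $X_\pm$ are evaluated at $u=0$. There $\beta=b(0)=(\mathcal G-Z_0)/(\mathcal G-\bar Z_0)$. Solving for $\mathcal G$, and using $|X_-|\le\sinh L$, gives

$$
\mathcal G=\frac{Z_0X_+-\bar Z_0X_-}{X_+-X_-},\qquad \operatorname{Im}\mathcal G=\frac{\operatorname{Im}Z_0}{|X_+-X_-|^2},\qquad |\mathcal G-Z_0|\le(e^{2L}-1)\operatorname{Im}Z_0. \tag{3.12}
$$

Substitution in (2.11) yields the exact greybody factor:

$$
\boxed{\;\gamma=\frac{4p^3\operatorname{Im}Z_0}{|D|^2},\qquad D=(Z_0+ip^3)\sum_{j\ge0}I_{2j}-(\bar Z_0+ip^3)\sum_{j\ge0}I_{2j+1}.\;} \tag{3.13}
$$

Since $|\bar Z_0+ip^3|<|Z_0+ip^3|$, the ratio $|D|/|Z_0+ip^3|$ lies between $e^{-L}$ and $e^L$. The first term of the series thus gives two-sided bounds,

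$$
e^{-2L}\gamma_0\le\gamma\le e^{2L}\gamma_0,\qquad \gamma_0=\frac{4p^3\operatorname{Im}Z_0}{|Z_0+ip^3|^2}. \tag{3.14}
$$

Let $D_n$ be the part of $D$ containing $I_0,\dots,I_n$. The omitted terms have modulus at most $|Z_0+ip^3|\,e^LL^{n+1}/(n+1)!$, so

$$
\boxed{\;\left|\frac{D_n}{D}-1\right|\le e^{2L}\frac{L^{n+1}}{(n+1)!}.\;} \tag{3.15}
$$

For given parameters $L$ is one integral of an explicit algebraic function. By (3.9) it is bounded by a constant that depends only on $\delta$. **A fixed number of terms therefore gives any prescribed relative accuracy for all $\omega>k\ge0$ and all charges up to and including extremality.** This remains true where $\gamma$ is arbitrarily small.

For $w\le1$ we have $p^3\le w$, and (3.9) gives $\gamma_0\asymp p^3/w$. For $w\ge1$ it gives $\gamma_0\asymp p^3/\zeta^3$. So, over the whole parameter range,

$$
\boxed{\;\gamma\asymp\frac{p^3}{p^3+w+w^{6/5}}.\;} \tag{3.16}
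$$

The uniform convergence does not depend on the convention of [3]. Another choice of incoming wave replaces $\mathcal G+ip^3$ in (2.11) by $\mathcal G-\bar\nu$, and $p^3$ in the numerator by $\operatorname{Im}\nu$, for some $\nu$ in the upper half-plane. Since $|\bar Z_0-\bar\nu|<|Z_0-\bar\nu|$, equations (3.13)–(3.15) hold with these replacements and the same $L$.

## 4 Absorption probability at low and high energies

### 4.1 Low energy

For $w\le1$, inserting (3.9) in (3.14) gives

$$
\boxed{\;\gamma=4\tau\left[1+O\!\left(w\ln\frac ew\right)\right],\qquad \tau=\frac{p^3}{(1+\xi)w}=\frac{(\omega^2-k^2)^{3/2}}{\alpha^4r_+^2\,\omega}\;\frac{1+3\eta\alpha^2}{1+4\pi\eta T/r_+}.\;} \tag{4.1}
$$

The error is uniform in $k/\omega$ and in $\omega/T$, and the formula holds at $T=0$.

### 4.2 An upper bound at all energies

In this subsection let $\eta\alpha^2\ge-1/6$, so that $|\xi|\le q/3\le1$. From (2.7),

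$$
N^2=p^2(u^{-2}+\xi u^2)^2+\kappa^2\Pi,\qquad \Pi=\left(\frac\mu u-q\right)(1-\xi^2u^8)+2\xi(1+\xi u^4).
$$

The first term has negative derivative on $(0,1)$. For the second, the inequalities $\mu\ge1+3\xi^2$ and $\mu-qu\ge1$ give

$$
\begin{aligned}
-u^2\Pi'&=\mu(1-\xi^2u^8)+8\xi^2u^8(\mu-qu)-8\xi^2u^5\\
&\ge1-\xi^2+4\xi^2(1+u^8-2u^5)\ge0 .
\end{aligned}
$$

Hence $N'<0$ on $(0,1)$, and we can apply the Sonine–Pólya argument [19].

Multiply $R$ by a constant phase so that $R(0)>0$. Then $v=\operatorname{Re}R$ is a nonzero real solution of (2.6), and

$$
W=v^2+\frac{(Pv')^2}{N^2}\qquad\text{satisfies}\qquad W'=(Pv')^2\,(N^{-2})' . \tag{4.2}
$$

Thus $W$ is strictly increasing. At the boundary $Pv'/N\to0$, so $W\to R(0)^2$. At the horizon $PR'/N-iR\to0$ and $|R|\to1$, so $W\to1$. We conclude that $|R(0)|<1$, and (2.10) gives $\operatorname{Im}\mathcal G>(1+\xi)w$.

Put $s=p^3/\operatorname{Im}\mathcal G$, so that $s<\tau$. Dropping $\operatorname{Re}\mathcal G$ from (2.11) gives $\gamma\le4s/(1+s)^2$. Therefore

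$$
\boxed{\;\gamma<4\tau\ \ \text{for all }\omega>k,\qquad \gamma<\frac{4\tau}{(1+\tau)^2}\ \ \text{whenever }\tau\le1.\;} \tag{4.3}
$$

By (4.1), the constant $4$ is the best possible.

### 4.3 High energy, uniformly in the mode

Let $w\ge1$. We compare (2.6) with a model equation on $0<u<\infty$, whose quantities carry a star:

$$
P_*=\frac1{u^2},\qquad U_*=\frac{K_*^2}{u^2},\qquad N_*=\frac{K_*}{u^2},\qquad K_*^2=p^2+\mu w^2u^3 .
$$

Define $Z_*$ by (3.4) and (3.7), with the same $u_0$. In the far region $\mathcal E_*=(uZ_*)^2+\mu w^2u$. The estimates of Section 3 for $w\ge1$ hold unchanged with the upper limit $1$ replaced by $\infty$, so $L_*\lesssim1$. The series of Section 3.3 then constructs the unique solution with $b_*\to0$ at infinity. Equivalently, $R'/(K_*R)\to i$.

Set $\lambda=(\mu w^2)^{1/5}$, $y=\lambda u$ and $E=p^2/\lambda^2$. The model becomes

$$
R_{yy}-\frac2yR_y+(E+y^3)R=0,\qquad \frac{R_y}{y^{3/2}R}\to i\quad(y\to\infty). \tag{4.4}
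$$

Write its solution as $R\propto1+\tfrac12Ey^2+\tfrac13g(E)y^3+\cdots$. Then $\mathcal G_*=\lambda^3g(E)$, and the greybody factor of the model is

$$
\Phi(E)=\frac{4E^{3/2}\operatorname{Im}g(E)}{|g(E)+iE^{3/2}|^2}. \tag{4.5}
$$

We compare $\gamma$ with $\Phi$ in three steps.

*Decay of $b_*$.* For $u\ge u_0$ we have

$$
|\varepsilon_*|\lesssim\frac1{u^2K_*},\qquad |\varepsilon_*'|\lesssim\frac1{u^3K_*},\qquad \varphi_*=2K_*+O(|\varepsilon_*|).
$$

Since $K_*$ increases, $|b_*|\le2\int_u^\infty|\varepsilon_*|\,du\lesssim1/(uK_*)$. By (3.10), the function $c=b_*+\varepsilon_*/(2iK_*)$ then satisfies $c'=-2iK_*c+O(u^{-3}K_*^{-2})$. It vanishes at infinity. Integrating from there gives

$$
|b_*|\lesssim(uK_*)^{-2},\qquad u\ge u_0. \tag{4.6}
$$

*Difference of the coefficients.* On $[u_0,\frac12]$ we have $K\asymp K_*$, $uK\gtrsim1$ and

$$
\frac{K^2}{K_*^2}-1=\frac{\kappa^2u^3}{K_*^2}(S-\mu)-\frac{p^2}{K_*^2}\,\mu u^3 .
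$$

Since $S(0)=\mu$, this is $O(u)$. It remains $O(u)$ after one or two applications of $u\partial_u$. The same is therefore true of $\ln(N/N_*)$, and it is also true of $P/P_*-1$. From (3.4) and (3.10),

$$
|Z-Z_*|\lesssim\frac Ku,\qquad |\mathcal E-\mathcal E_*|\lesssim\frac1{u^3},\qquad |\varepsilon-\varepsilon_*|\lesssim\frac1{uK},\qquad |\varphi-\varphi_*|\lesssim uK. \tag{4.7}
$$

On $(0,u_0)$ the difference $Z-Z_*$ is the constant $Z_0-Z_{*0}$, which is $O(\zeta^2)$ by (4.7). Equation (3.8) then gives $\mathcal E-\mathcal E_*=O(\zeta^3)$. Hence $\varepsilon-\varepsilon_*$ and $\varphi-\varphi_*$ are $O(1)$ there.

*Difference of the amplitudes.* By (3.10), the function $\Delta=b-b_*$ obeys

$$
\Delta'=\left[-i\varphi+\bar\varepsilon(b+b_*)\right]\Delta-i(\varphi-\varphi_*)b_*-(\varepsilon-\varepsilon_*)+(\bar\varepsilon-\bar\varepsilon_*)b_*^2 .
$$

Both $K$ and $K_*$ are $\gtrsim w$ for $u\ge\frac12$, so $\Delta(\frac12)=O(1/w)$. The homogeneous part of the equation changes $|\Delta|$ by a factor of at most $e^{2L}$. Using (4.6) and (4.7), we get

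$$
|\Delta(0)|\lesssim\frac1w+\frac1\zeta+\int_{u_0}^{1/2}\frac{du}{uK}\lesssim w^{-2/5}. \tag{4.8}
$$

In the last step we combined $K\gtrsim\zeta$ and $K\gtrsim wu^{3/2}$ into $K\gtrsim w^{2/5}(\zeta u)^{3/5}$.

Now $\mathcal G=(Z_0-\bar Z_0b(0))/(1-b(0))$ with $|b(0)|\le\tanh L$, and the same holds for the model. Hence $\mathcal G-\mathcal G_*=O(\zeta^3w^{-2/5})$. By (3.12), $|\mathcal G_*+ip^3|\ge\operatorname{Im}\mathcal G_*\asymp\zeta^3$, and likewise for $\mathcal G$. Equation (2.11) therefore gives, for all $w\ge1$, all modes and all charges,

$$
\boxed{\;\gamma=\Phi(E)\left[1+O(w^{-2/5})\right],\qquad E=\frac{\omega^2-k^2}{(4M\alpha^3\omega^2)^{2/5}}.\;} \tag{4.9}
$$

Neither $\Phi$ nor $E$ contains $Q$ or $\eta$.

The behaviour of $\Phi$ at threshold can be found in closed form. The model construction also applies at $p=0$. Taking $w=\mu=1$ and using dominated convergence in (3.11) shows that $g$ is continuous at $E=0$. At that point the solution of (4.4) is $y^{3/2}H^{(1)}_{3/5}(\frac25y^{5/2})$. Expanding $H^{(1)}_{3/5}\propto J_{-3/5}-e^{-3\pi i/5}J_{3/5}$ at small argument gives

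$$
g(0)=5^{-1/5}e^{2\pi i/5}\,\frac{\Gamma(2/5)}{\Gamma(3/5)},\qquad \Phi(E)\sim\frac{4\pi\,5^{1/5}}{\Gamma(2/5)^2}\,E^{3/2}\quad(E\to0). \tag{4.10}
$$

Equation (4.13) below, with $\kappa=0$, shows together with (4.9) that $\Phi\to1$ as $E\to\infty$. A mode of large momentum thus passes from total reflection to total absorption over a frequency interval of order $(M\alpha^3)^{2/5}k^{-1/5}$ above $\omega=k$.

### 4.4 High energy in a fixed mode

To see the coupling at high energy we need further terms. In this subsection $\kappa$ is fixed, $w\to\infty$, and constants may depend on $\kappa$.

Put $\sigma=-iw$, $F_0=u/\sqrt A$ and $\mathcal LF=(PF')'-\kappa^2BF/u^2$. For any function $\tilde R=e^{-\sigma x}F$,

$$
(P\tilde R')'+U\tilde R=e^{-\sigma x}\left[\mathcal LF-\frac{2\sigma}{F_0}\left(\frac F{F_0}\right)'\right].
$$

We choose

$$
F=\sum_{n=0}^5\sigma^{1-n}F_n,\qquad F_{n+1}=\frac{F_0}{2}\int F_0\,\mathcal LF_n\,du, \tag{4.11}
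$$

where each antiderivative has no constant term in its Laurent series at $u=0$. The square bracket then equals $\sigma^{-4}\mathcal LF_5$.

The first integrand is $F_0\mathcal LF_0=-2u^{-2}-\kappa^2-\mu u+2(q-\xi)u^2+O(u^4)$, which produces no logarithm. The recursion gives

$$
\begin{aligned}
F_1&=1-\frac{\kappa^2}{2}u^2-\frac\mu4u^3+\frac{2q-5\xi}{6}u^4+O(u^6),\\
F_2&=\left(\frac{2q-5\xi}{6}+\frac{\kappa^4}{8}\right)u^3+\frac{3\mu\kappa^2}{8}u^4+O(u^5),\\
F_3&=\frac{3\mu\kappa^2}{8}u^3+O(u^4).
\end{aligned}
$$

If $F_n$ is analytic and $O(u^3)$, then $\mathcal LF_n$ is analytic and $F_{n+1}=O(u^3)$. So all the $F_n$ are real and analytic on $[0,1]$, and $\mathcal LF_5$ is bounded. Since $F_0\asymp u$ and $F_1(0)=1$, we have $|F|\asymp1+wu$ for large $w$.

The flux $j=\operatorname{Im}(\bar{\tilde R}P\tilde R')$ satisfies $j'=O(w^{-3})$ and $j(1)=(1+\xi)w|F(1)|^2\asymp w^3$. Hence $j\asymp w^3$ everywhere. Near the boundary $x=u+O(u^4)$, so $\tilde R=1+\frac12p^2u^2+\frac13\tilde Z_0u^3+\cdots$, with

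$$
\tilde Z_0=\sigma^3+\frac32\kappa^2\sigma+\frac{3\kappa^4}{8\sigma}-\frac{3\mu}4+\frac{2q-5\xi}{2\sigma}+\frac{9\mu\kappa^2}{8\sigma^2}+O(w^{-3}).
$$

The first three terms equal $ip^3+O(w^{-3})$.

The function $\tilde Z=P\tilde R'/\tilde R$ has the four properties listed in Section 3.3, and its total error is

$$
\tilde L=\int_0^1\frac{|\mathcal LF_5|\,|F|}{2w^4j}\,du=O(w^{-6}).
$$

By (3.12), $\mathcal G-\tilde Z_0=O(w^{-3})$. Thus

$$
\mathcal G-ip^3=-\frac{3\mu}4+\frac{i(2q-5\xi)}{2w}-\frac{9\mu\kappa^2}{8w^2}+O(w^{-3}). \tag{4.12}
$$

It follows that $|\mathcal G+ip^3|^2=4p^6[1+O(w^{-4})]$. Substituting in (2.11) and using (2.4), we obtain

$$
\boxed{\;1-\gamma=\frac{9\mu^2}{64w^6}+\frac1{w^8}\left[\frac{27\mu^2\kappa^2}{32}+\frac{q^2}{16}\left(\frac{2+11\eta\alpha^2}{1+3\eta\alpha^2}\right)^2\right]+O(w^{-9}).\;} \tag{4.13}
$$

## 5 The uncoupled field and the effect of the coupling

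For $\eta=0$ we have $A=B=1$ and $\delta=1$. The exact greybody factor is (3.13), with

$$
P=\frac h{u^2},\qquad N=\frac{\sqrt{w^2-\kappa^2h}}{u^2},
$$

and the constants in (3.9), (3.16), (4.1) and (4.9) are absolute. The low-energy and fixed-mode high-energy limits are

$$
\gamma\simeq\frac{4(\omega^2-k^2)^{3/2}}{\alpha^4r_+^2\,\omega},\qquad 1-\gamma\simeq\frac{9M^2\alpha^6}{4\omega^6}. \tag{5.1}
$$

For $k=0$ the first expression is proportional to $\omega^2$ and inversely proportional to the horizon area, as found for large spherical AdS black holes in [3].

If $Q=0$ the coupling drops out of the wave equation. Let therefore $Q\neq0$, and compare two couplings with $-1/6\le\eta_1\alpha^2<\eta_2\alpha^2$ on the same background. By (4.1), uniformly in the mode,

$$
\frac{\gamma(\eta)}{\gamma(0)}\longrightarrow\frac{1+3\eta\alpha^2}{1+(3-q)\eta\alpha^2}\qquad(\omega\to0). \tag{5.2}
$$

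The right side increases strictly with $\eta$. So there is a frequency below which $\gamma(\eta_2)>\gamma(\eta_1)$ in every propagating mode. This proves, for the field equation (2.1), the low-energy enhancement proposed in [9].

In (4.13), the ratio $(2+11\eta\alpha^2)/(1+3\eta\alpha^2)$ is positive and strictly increasing on the same range. So in every fixed mode $\gamma(\eta_2)<\gamma(\eta_1)$ at all sufficiently high frequencies. In particular, the two curves cross for $k=0$ and for every mode with sufficiently small $k$.

Equation (4.1) also determines the dependence on the charge. At fixed $M$ we have $r_+\propto(1+q)^{-1/3}$ and $Q^2\propto q(1+q)^{-4/3}$, which increases on $0\le q\le3$. For $\eta\ge0$ the product $r_+^2[1+(3-q)\eta\alpha^2]$ therefore decreases as $|Q|$ grows. The low-energy absorption probability thus increases with the charge at fixed mass, whereas [9] reports a decrease with charge at weak coupling. The extremal value exceeds the neutral one by the factor $4^{2/3}(1+3\eta\alpha^2)$.

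## 6 Conclusion

We have obtained the greybody factor of an Einstein-coupled scalar field on the charged black string as an exact series, whose relative accuracy is uniform in frequency, mode and charge. Its low-energy limit is elementary and holds down to zero temperature. For $\eta\alpha^2\ge-1/6$ this limit bounds the exact result from above at every energy. The high-energy limit is one function, which depends on the background only through $M\alpha^3$. A stronger coupling increases the absorption at low energy and decreases it at high energy.

The integrality of $m$ was never used, so the formulas also apply to the rotating string [18]. That metric follows locally from (2.2) by $t\to\Xi t-a\theta$ and $\theta\to\Xi\theta-a\alpha^2t$, with $\Xi^2=1+a^2\alpha^2$. One replaces $\omega$ by $\Xi\omega-a\alpha^2m$ and $m$ by $\Xi m-a\omega$, which leaves $\omega^2-k^2$ unchanged.

The bounds (3.14), (3.15) and (4.3) are explicit. We have not computed numerical values for the constants in the uniform estimates, and we do not claim that they remain bounded as $\eta\alpha^2\to\infty$.
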